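\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=72pt]{geometry}
\def\C{\mathbb{C}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\id{\mathrm{id}}
\def\cR{\mathcal{R}}
\def\Re{\mathrm{Re}}
\def\Ric{\mathrm{Ric}}
\def\Sym{\mathrm{Sym}}
\def\tr{\mathrm{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\title{On Kähler Submanifolds of Positive Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1974 K.~Ogiue conjectured that a complete Kähler submanifold $M^n$ of $\CP^{n+p}$ with positive sectional curvature is totally geodesic if $p<\frac12n(n+1)$. We show that this is false for every $n\geq7$, and true for compact surfaces. We also show that the least codimension of a non--linear example grows linearly in $n$. Moreover we determine the order of the optimal pinching constant as a function of the codimension: for $p$ between a constant multiple of $n$ and $n^2/16$ it lies below the Ros--Verstraelen constant $\frac18$ by an amount comparable to $\sqrt{n/p}$.
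\end{abstract}

\maketitle

\section{Introduction}

A Kähler submanifold of dimension $n$ and codimension $p$ is a connected complex manifold $M^n$ together with a holomorphic immersion into $\CP^{n+p}$, endowed with the induced metric. We give $\CP^{n+p}$ the Fubini--Study metric of holomorphic sectional curvature $1$. The totally geodesic examples are the linear subspaces, whose sectional curvature $K$ takes values in $[\frac14,1]$. The next example is the quadratic Veronese embedding of $\CP^n$. It has codimension $\frac12n(n+1)$ and sectional curvature in $[\frac18,\frac12]$.

In his survey \cite{ogiue} K.~Ogiue proposed several characterizations of the linear subspaces by curvature, see also \cite{chen}. Two of them are now well--known theorems. A complete Kähler submanifold is totally geodesic if its holomorphic sectional curvature exceeds $\frac12$, by A.~Ros \cite{ros}, or if $n\geq2$ and $K>\frac18$, by Ros \& Verstraelen \cite{rv}. A further conjecture of Ogiue trades the pinching for a bound on the codimension: {\it a complete Kähler submanifold of positive sectional curvature and codimension $p<\frac12n(n+1)$ is totally geodesic}.

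This is true if the scalar curvature is constant. In that case $M$ has constant holomorphic sectional curvature by the results of Berger and Gray \cite{gray}, and Calabi's rigidity theorem \cite{calabi} applies. Without an additional assumption the best result we know of is due to Y.-B.~Shen \cite{shen}. He classified the compact Kähler submanifolds with $K\geq0$ and $p<n$, and thereby confirmed the conjecture for compact submanifolds in this range. To our knowledge the range $n\leq p<\frac12n(n+1)$ has remained open.

We will show that the conjecture is false. {\it For every $n\geq7$ the Veronese variety can be projected from a point onto a submanifold of codimension $\frac12n(n+1)-1$ with positive sectional curvature} (see Theorem \ref{point}). In fact the conjectured bound has the wrong order of magnitude: {\it there are non--linear examples with $K>0$ and codimension at most a constant times $n$}. Thus Shen's bound is optimal up to a constant factor. What survives of the conjecture is an improvement of the constant $\frac18$ in small codimension. If $\delta(n,p)$ denotes the optimal pinching constant in dimension $n$ and codimension $p$, then
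$$
 \frac18-200\,\sqrt{\frac np}\;\leq\;\delta(n,p)\;\leq\;\frac18-\frac1{200}\,\sqrt{\frac np}
 \qquad\textrm{for}\quad 1600^2\,n\leq p\leq\frac{n^2}{16}
$$
(see Theorem \ref{main}). We have not tried to optimize the numerical constants. For compact surfaces we prove that Ogiue's conjecture does hold (see Proposition \ref{surf}). The dimensions $3\leq n\leq6$ are not decided here.

Our upper bounds on $\delta(n,p)$ draw on the proof of Gray's theorem by Macia, Semmelmann \& Weingart \cite{msw}. It combines two observations: a Kähler curvature tensor carries the same information as a quartic form, and a lower bound on the sectional curvature turns into inequalities for symmetric tensors by integration over the unit sphere. We apply both to the Gauss equation. The codimension bounds the rank of a certain operator on $\Sym^2T$, a space of dimension $\frac12n(n+1)$. The sectional curvature only depends on the associated quartic form on $T$. This discrepancy leaves room for the examples, while integration over the sphere shows that they cannot be improved substantially.

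Projections of the Veronese variety are classical. The random projection in Lemma \ref{random} follows Milman's proof of Dvoretzky's theorem \cite{milman} and is close to Aubrun's construction of randomizing channels \cite{aubrun}. Gromov \cite{gromov} used ideas of this kind for Euclidean immersions of small normal curvature.

\section{Kähler curvature tensors of non--negative curvature}

This section is linear algebra. We recall how a Kähler curvature tensor is encoded by a quartic form, and then derive two inequalities from a lower bound on the sectional curvature.

\subsection{The quartic form}

Let $T$ be a complex vector space of dimension $n$ with a Hermitian product $\ip\cdot\cdot$, linear in the first argument. We put $g=\Re\ip\cdot\cdot$ and $\omega(x,y)=g(ix,y)$. The space $\Sym^2T\subseteq T\otimes T$ has dimension $D:=\frac12n(n+1)$ and is spanned by the products $xy:=\frac12(x\otimes y+y\otimes x)$. They satisfy
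\begin{equation}\label{prod}
 \ip{xy}{uv}=\tfrac12\big(\ip xu\ip yv+\ip xv\ip yu\big),
 \qquad \tfrac12|x|^2|y|^2\leq|xy|^2\leq|x|^2|y|^2.
\end{equation}
A Kähler curvature tensor $R$ on $T$ is determined by the quartic form $R(x,ix,ix,x)$, see \cite[Section 2.2]{msw}. This form has bidegree $(2,2)$, so it equals $\ip{\cR x^2}{x^2}$ for a unique Hermitian endomorphism $\cR$ of $\Sym^2T$. Polarization gives
\begin{equation}\label{sec}
 R(x,y,y,x)=\tfrac12\big(\ip{\cR\,xy}{xy}-\Re\ip{\cR\,x^2}{y^2}\big).
\end{equation}
Conversely every Hermitian $\cR$ defines a Kähler curvature tensor. For a unitary basis $e_1,\ldots,e_n$ we write $R_{i\bar jk\bar l}=\ip{\cR\,e_ie_k}{e_je_l}$. The Ricci endomorphism is given by
$$
 \ip{\Ric\,x}x=\sum_a\ip{\cR\,xe_a}{xe_a},\qquad\textrm{so that}\quad\tr\,\Ric=\tr\,\cR .
$$
All traces are taken over $\C$. The Fubini--Study metric corresponds to $\cR=\id$. It has $\Ric=\frac{n+1}2\,\id$ and
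\begin{equation}\label{fs}
 R(x,y,y,x)=\tfrac14F(x\wedge y),\qquad F(\zeta):=|\zeta|^2+3\,\omega(\zeta)^2,
\end{equation}
where $x\wedge y$ is the real exterior product.

\subsection{Integration over the unit sphere}

We denote by $\E$ the expectation for a standard complex Gaussian vector $x\in T$. On homogeneous polynomials of a given degree it is a positive multiple of the integral over the unit sphere, and
\begin{equation}\label{wick}
 \E\,(x_i\bar x_jx_k\bar x_l)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}.
\end{equation}
The first inequality is known. It is the non--negativity of the curvature endomorphism $q(R)$ on symmetric tensors, see \cite[Proposition 2.1]{msw} and \cite{hms,bm}, in the case of tensors of type $(2,0)$. We include the computation because we need the constant.

\begin{Proposition}[Curvature Endomorphism on Symmetric Tensors]\label{qR}
If the sectional curvature of $R$ is at least $\delta$, then for all $\psi\in\Sym^2T$
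$$
 \ip{(\Ric\otimes\id)\,\psi}\psi+\ip{\cR\,\psi}\psi\;\geq\;2n\delta\,|\psi|^2 .
$$
\end{Proposition}

\begin{proof}
Define $y=y(x)$ by $y_k=\sum_a\psi_{ka}\bar x_a$. The function $\ip{\cR x^2}{y^2}$ is a holomorphic quartic in $x$, so its expectation vanishes. Hence \eqref{sec} and \eqref{wick} give
$$
 2\,\E\,R(x,y,y,x)=\sum R_{i\bar jk\bar l}\,\psi_{ka}\bar\psi_{lb}\,(\delta_{ij}\delta_{ab}+\delta_{ia}\delta_{jb})
 =\ip{(\Ric\otimes\id)\psi}\psi+\ip{\cR\psi}\psi .
$$
In the same way $\E\,|x|^2|y|^2=(n+1)|\psi|^2$ and $\E\,g(x,y)^2=|\psi|^2$, so $\E\,|x\wedge y|^2=n|\psi|^2$. It remains to integrate $R(x,y,y,x)\geq\delta\,|x\wedge y|^2$.
\end{proof}

For the second inequality we test the curvature against itself. We say that $R$ is {\it non--negative on totally real planes} if $R(x,y,y,x)\geq0$ whenever $\ip xy=0$. Multiplying $y$ by a phase in \eqref{sec} shows that this is equivalent to
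\begin{equation}\label{real}
 \ip{\cR\,xy}{xy}\;\geq\;|\ip{\cR\,x^2}{y^2}|\qquad\textrm{whenever}\quad\ip xy=0 .
\end{equation}
In dimension two, part (i) below expresses the sign of the first Pontryagin form, compare \cite{zheng}.

\begin{Proposition}[Curvature vs.~Ricci Curvature]\label{ch2}
Let $n\geq2$ and let $R$ be non--negative on totally real planes. Then
\begin{enumerate}
 \item[(i)] $\tr\,\cR^2\leq\tr\,\Ric^2$,
 \item[(ii)] the sum of the two smallest eigenvalues of $\Ric$ is non--negative.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $x=e_1$ be a unit vector. By Takagi's factorization there is a unitary basis $e_2,\ldots,e_n$ of $x^\perp$ in which the symmetric bilinear form $(y,y')\mapsto\ip{\cR\,yy'}{x^2}$ is diagonal. Then \eqref{real} implies
$$
 \sum_{a,b\geq2}|R_{a\bar1b\bar1}|^2=\sum_{a\geq2}|R_{a\bar1a\bar1}|^2
 \leq\sum_{a\geq2}|R_{1\bar1a\bar a}|^2\leq\sum_{a,b\geq2}|R_{1\bar1a\bar b}|^2 .
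$$
If $a=1$ or $b=1$, then $|R_{a\bar1b\bar1}|=|R_{1\bar1a\bar b}|$. Adding these terms we obtain
$$
 |\cR\,x^2|^2\;\leq\;\sum_{a,b}|\ip{\cR\,xe_a}{xe_b}|^2 .
$$
Both sides are independent of the basis and homogeneous of degree four, so this holds for all $x\in T$. By \eqref{wick} the left hand side has expectation $2\,\tr\,\cR^2$ and the right hand side has expectation $\tr\,\Ric^2+\tr\,\cR^2$. This proves (i).

For (ii) let $e_1,e_2$ be orthonormal. The tensors $e_1^2-e_2^2=(e_1+e_2)(e_1-e_2)$ and $e_1^2+e_2^2=(e_1+ie_2)(e_1-ie_2)$ are products of orthogonal vectors. Applying \eqref{real} to both and adding gives $R_{1\bar11\bar1}+R_{2\bar22\bar2}\geq0$. All other terms in $\ip{\Ric\,e_1}{e_1}+\ip{\Ric\,e_2}{e_2}$ are non--negative by \eqref{real}.
\end{proof}

\section{Curvature of Kähler Submanifolds}

The second fundamental form of a Kähler submanifold $M^n$ of $\CP^{n+p}$ is a complex linear map $\sigma$ from $\Sym^2TM$ to the normal bundle. The Gauss equation adds the term $g(\sigma(x^2),\sigma(y^2))-|\sigma(xy)|^2$ to \eqref{fs}. In view of \eqref{sec} it reads
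\begin{equation}\label{gauss}
 \cR=\id-C,\qquad C:=2\,\sigma^*\sigma\geq0,\qquad\mathrm{rank}\,C\leq p .
\end{equation}
Thus Ogiue's condition $p<D$ forces $C$ to have a kernel at every point.

\begin{Definition}[Optimal Pinching Constant]
For $n\geq2$ and $p\geq1$ let $\delta(n,p)$ be the supremum of $\min K$ over all compact Kähler submanifolds $M^n$ of $\CP^{n+p}$ which are not totally geodesic.
\end{Definition}

The theorem of Ros \& Verstraelen and the Veronese embedding show that $\delta(n,p)=\frac18$ for $p\geq D$. Ogiue's conjecture would imply $\delta(n,p)\leq0$ for $p<D$.

The only global input we need is the theorem of Mori \cite{mori} and Siu \& Yau \cite{sy}: a compact Kähler manifold of positive holomorphic bisectional curvature is biholomorphic to $\CP^n$. It applies to every compact Kähler submanifold $M$ with $K>0$. The hyperplane bundle of $\CP^{n+p}$ then pulls back to $\mathcal O(d)$ for some $d\geq1$. If $d=1$, the immersion is linear and hence totally geodesic. In general the Ricci form of $M$ is cohomologous to $\frac{n+1}{2d}\,\omega$. The mean values of the trace and the determinant of $\Ric$ over $M$ are therefore
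\begin{equation}\label{mean}
 \frac1{\mathrm{vol}\,M}\int_M\tr\,\cR=\frac Dd,\qquad
 \frac1{\mathrm{vol}\,M}\int_M\det\Ric=\Big(\frac{n+1}{2d}\Big)^n .
\end{equation}

\begin{Theorem}[Pinching in Small Codimension]\label{pinch}
Let $M^n$, $n\geq2$, be a compact Kähler submanifold of $\CP^{n+p}$ which is not totally geodesic and satisfies $K\geq\delta>0$. Then
\begin{equation}\label{lin}
 \delta\;\leq\;\frac{n+5}{8n}-\frac{n+1}{8p}\,.
\end{equation}
If $n\leq p\leq n^2/16$, then moreover
\begin{equation}\label{root}
 \delta\;\leq\;\frac18-\frac1{200}\,\sqrt{\frac np}\,.
\end{equation}
\end{Theorem}

\begin{proof}
Since $d\geq2$, equation \eqref{mean} provides a point where $\tr\,\cR\leq D/2$, that is $c:=\tr\,C\geq D/2$. We work in the tangent space $T$ at this point.

Let $P$ be the Ricci endomorphism of $C$, so that $\Ric=\frac{n+1}2\,\id-P$ and $\tr\,P=c$. We apply Proposition \ref{qR} to a unitary basis of eigenvectors of $C$, multiply by the eigenvalues and sum. The result is
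$$
 2n\delta\,c\;\leq\;\tr(\Ric\,P)+\tr(\cR\,C)=\frac{n+3}2\,c-\tr\,P^2-\tr\,C^2 .
$$
By the Cauchy--Schwarz inequality $\tr\,P^2\geq c^2/n$ and $\tr\,C^2\geq c^2/p$. Dividing by $c$ and using $c\geq\frac14n(n+1)$ we arrive at \eqref{lin}.

Now suppose $n\leq p\leq n^2/16$, so that $n\geq16$. Put $\e:=\frac12-4\delta$ and
$$
 \cR':=\cR-4\delta\,\id=\big(\tfrac12+\e\big)\,\id-C .
$$
By \eqref{fs} the associated curvature tensor is non--negative on totally real planes, and $\tr\,\cR'\leq\e D$. Let $r_1\leq\ldots\leq r_n$ be the eigenvalues of its Ricci endomorphism $\Ric'$, and let $m:=\lceil n/2\rceil$. Proposition \ref{ch2}\,(ii) shows $r_2\geq0$ and $r_1+\ldots+r_{m-1}\geq0$. Hence $(n-m+1)\,r_m\leq\e D$. Since $n-m+1\geq\frac{n+1}2$, we get
$$
 0\;\leq\;r_m\;\leq\;\e n .
$$

Let $U\subseteq T$ be spanned by orthonormal eigenvectors for $r_1,\ldots,r_m$. Let $\cR'_U$ be the compression of $\cR'$ to $\Sym^2U$, with Ricci endomorphism $\Ric'_U$. It again satisfies \eqref{real}. For $x\in U$ the difference $\ip{\Ric'x}x-\ip{\Ric'_Ux}x$ is a sum of terms $\ip{\cR'xe}{xe}$ with $e\perp U$, and so it is non--negative. Thus all eigenvalues of $\Ric'_U$ are at most $\e n$. By Proposition \ref{ch2}\,(ii), applied on $U$, they are also at least $-\e n$. Part (i) of the same proposition now gives
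\begin{equation}\label{two}
 \tr\,\cR'_U\leq m\,\e n,\qquad\tr\,(\cR'_U)^2\leq m\,\e^2n^2 .
\end{equation}

The compression of $C$ has rank at most $p\leq m^2/4$. So $\frac12m(m+1)-p\geq m^2/4$ of the eigenvalues of $\cR'_U$ are equal to $\frac12+\e\geq\frac12$. By the second inequality in \eqref{two} the other $p$ eigenvalues have sum at least $-\e n\sqrt{mp}$. Inserting this in the first inequality and using $m\leq p$ we find
$$
 \frac{m^2}8\;\leq\;\e n\,\big(m+\sqrt{mp}\,\big)\;\leq\;2\,\e n\sqrt{mp}\,.
$$
With $m\geq n/2$ this yields $\e\geq\frac1{32\sqrt2}\sqrt{n/p}$. As $\delta=\frac18-\frac\e4$ and $128\sqrt2<200$, inequality \eqref{root} follows.
\end{proof}

In dimension two the kernel of $C$ is already enough to exclude positive curvature for a non--linear submanifold.

\begin{Proposition}[Ogiue's Conjecture for Surfaces]\label{surf}
A compact Kähler surface in $\CP^{2+p}$ with $p\leq2$ and $K>0$ is totally geodesic.
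\end{Proposition}

\begin{proof}
At every point there is a non--zero $\psi\in\Sym^2T$ with $\cR\psi=\psi$. In a suitable unitary basis $\psi=e_1^2+\lambda e_2^2$ up to scale, with $0\leq\lambda\leq1$. Since $K>0$, inequality \eqref{real} is strict for $e_1,e_2$, and so
$$
 1=\ip{\cR\psi}{e_1^2}\leq R_{1\bar11\bar1}+|R_{2\bar12\bar1}|<R_{1\bar11\bar1}+R_{1\bar12\bar2}=\ip{\Ric\,e_1}{e_1}.
$$
Thus the eigenvalues of $\Ric$ satisfy $0<r_1\leq r_2$ and $r_2>1$. Put $s:=r_1+r_2=\tr\,\cR$, so that $1<s\leq3$. We claim that
\begin{equation}\label{det}
 r_1r_2\;\leq\;\tfrac98\,(s-1),
\end{equation}
with equality only if $s=3$. If $s\leq2$, then $r_1<1<r_2$ and hence $r_1r_2<s-1$. If $2\leq s\leq3$, the claim follows from $r_1r_2\leq s^2/4$ and $\frac98(s-1)-\frac14s^2=\frac18(3-s)(2s-3)$.

Integrating \eqref{det} with the help of \eqref{mean} gives $\frac9{4d^2}\leq\frac98(\frac3d-1)$, which is equivalent to $(d-1)(d-2)\leq0$. As $d$ is an integer, equality must hold. Hence $s=3$ everywhere, which means $C=0$.
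\end{proof}

\section{Projected Veronese varieties}

All our examples are linear projections of the Veronese variety. We first express their curvature in terms of a Hermitian form. Then we treat the projection from a single point, and finally a random projection.

\subsection{Generalities on quadratic embeddings}

Let $V=\C^{n+1}$ with its standard Hermitian product, and let $G:\Sym^2V\to\C^k$ be linear. We put $h(\phi,\psi):=\ip{G\phi}{G\psi}$ and assume that
\begin{equation}\label{pos}
 h(xy,xy)>0\qquad\textrm{for all non--zero }x,y\in V .
\end{equation}
Then
$$
 f_G:\;\CP^n\longrightarrow\CP^{k-1},\qquad[z]\longmapsto[G\,z^2]
$$
is a holomorphic embedding. Indeed $G$ is injective on each subspace $zV$, so $f_G$ is well defined and immersive. It is injective because $z^2-\lambda^2w^2=(z-\lambda w)(z+\lambda w)$ is a product. It pulls back the hyperplane bundle to $\mathcal O(2)$, so it is not totally geodesic.

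Fix a unit vector $z\in V$ and identify the tangent space at $[z]$ with $z^\perp$ by means of the chart $x\mapsto[z+x]$. Put $\Phi:=h(z^2,z^2)$. Let $h_1$ be the form $h$ evaluated on the components $h$--orthogonal to $z^2$, and let $h_2$ be the form $h$ evaluated on the components $h$--orthogonal to $zV$.

\begin{Lemma}[Metric and Curvature of a Projection]\label{formula}
For $x,y,u,v\in z^\perp$ the induced Hermitian metric $\ip\cdot\cdot_M$ and the operator $C$ of $f_G$ are given by
$$
 \ip xy_M=\frac{16}\Phi\,h_1(zx,zy),\qquad\ip{C\,xy}{uv}_M=\frac{32}\Phi\,h_2(xy,uv).
$$
\end{Lemma}

\begin{proof}
Use the unitary affine chart of $\CP^{k-1}$ centred at $[Gz^2]$. At its origin the Fubini--Study metric is $4$ times the Euclidean one and the Christoffel symbols vanish. The lift $x\mapsto G(z+x)^2$ has first derivative $2G(zx)$ and second derivative $2G(xy)$ at $x=0$. Up to a common phase, the first derivative of $f_G$ in the chart is therefore the component of $2\Phi^{-1/2}G(zx)$ orthogonal to $Gz^2$. Likewise the normal part $\sigma(xy)$ of the second derivative is the component of $2\Phi^{-1/2}G(xy)$ orthogonal to $G(zV)$. Now use $C=2\sigma^*\sigma$.
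\end{proof}

For $G=\id$ we recover $\ip\cdot\cdot_M=8\ip\cdot\cdot$ and $C=\frac12\,\id$, the values for the Veronese embedding.

\subsection{Projection from a point}

Identify $\Sym^2V$ with the symmetric matrices, and let $G$ be the orthogonal projection onto the trace free ones. With $N:=n+1$ and $Q(x,y):=\sum_jx_jy_j$ we have
\begin{equation}\label{hq}
 h(xy,uv)=\ip{xy}{uv}-\frac1N\,Q(x,y)\,\overline{Q(u,v)} .
\end{equation}
Condition \eqref{pos} holds for $N\geq3$ by \eqref{prod}, and $f_G$ has codimension $D-1$.

\begin{Theorem}[Counterexample to Ogiue's Conjecture]\label{point}
For every $n\geq7$ the map
$$
 [z]\;\longmapsto\;\Big[\,zz^t-\frac{z^tz}{n+1}\,\id\,\Big]
$$
embeds $\CP^n$ as a Kähler submanifold of codimension $\frac12n(n+1)-1$ which has positive sectional curvature and is not totally geodesic.
\end{Theorem}

\begin{proof}
The construction is invariant under the real orthogonal group. Up to this group and a phase we may assume $z=\cos\theta\,e_0+i\sin\theta\,e_1$ with $0\leq\theta\leq\frac\pi4$, where $e_0,\ldots,e_n$ is the standard basis. Put $s:=Q(z,z)=\cos2\theta\in[0,1]$. The vector $e:=i\sin\theta\,e_0+\cos\theta\,e_1$ together with $e_2,\ldots,e_n$ forms a unitary basis of $z^\perp$. For $x=x_1e+\sum_{j\geq2}x_je_j$ we have
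$$
 |Q(z,x)|^2=(1-s^2)\,|x_1|^2,\qquad Q(x,x)=s\,x_1^2+\sum_{j\geq2}x_j^2 .
$$

Consider $Q$ as a linear functional on $\Sym^2V$. Let $W$ be a subspace on which its squared norm is $L<N$, and let $\phi$ be orthogonal to $W$ for the standard product. Then
$$
 \min_{w\in W}h(\phi+w,\phi+w)=|\phi|^2-\frac{|Q(\phi)|^2}{N-L},
$$
as one sees by minimizing first over all $w$ with a given value $Q(w)$. For $W=\C z^2$ we have $L=s^2$, and for $W=zV$ we have $L=s^2+2(1-s^2)=2-s^2$. Introducing
$$
 \alpha:=\frac{N-s^2}{N-2+s^2},\qquad\beta:=s\alpha
$$
we obtain $\Phi=1-s^2/N$ and
$$
 2h_1(zx,zx)=\frac{|x_1|^2}\alpha+\sum_{j\geq2}|x_j|^2,\qquad
 h_2(xy,uv)=\ip{xy}{uv}-\frac\alpha{N\Phi}\,Q(x,y)\,\overline{Q(u,v)} .
$$

We now rescale the coordinates so that they become unitary for the induced metric, and identify the tangent space with $\C^n=\C\oplus\C^{n-1}$. Let $\Lambda_t$ be multiplication by $\sqrt t$ on the first summand and the identity on the second. From now on $Q$ denotes the standard bilinear form on $\C^n$. By Lemma \ref{formula}
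$$
 \ip{C\,xy}{uv}=\frac\Phi2\,\ip{\Lambda_\alpha x\,\Lambda_\alpha y}{\Lambda_\alpha u\,\Lambda_\alpha v}
 -\frac\alpha{2N}\,Q(\Lambda_\beta x,\Lambda_\beta y)\,\overline{Q(\Lambda_\beta u,\Lambda_\beta v)} .
$$
For $\zeta=x\wedge y$ the equations \eqref{sec}, \eqref{fs} and \eqref{gauss} therefore give
\begin{equation}\label{exact}
 4\,R(x,y,y,x)=F(\zeta)-\frac\Phi2\,F(\Lambda_\alpha\zeta)+\frac\alpha N\,B(\Lambda_\beta x,\Lambda_\beta y),
\end{equation}
where $B(x,y):=|Q(x,y)|^2-\Re\big(Q(x,x)\overline{Q(y,y)}\big)$. The expression $-B(x,y)$ is the sum of the Gram determinants of the real and the imaginary part of $Q$, so it depends only on $x\wedge y$. Choosing $g(x,y)=0$ we see that $B(x,y)\geq-|x\wedge y|^2$.

The assumption $N\geq8$ enters through $\alpha/N\leq1/(N-2)\leq\frac16$ and
$$
 1\;\leq\;\alpha=1+\frac{2(1-s^2)}{N-2+s^2}\;\leq\;\frac{4-s^2}3\;\leq\;\frac43 .
$$
It follows that $\beta\leq\frac13s(4-s^2)\leq1$ and $\beta^2\leq\frac{16}9s^2\leq2\,(4-3\alpha)$.

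Write $x=x'+x''$ and $y=y'+y''$ according to $\C\oplus\C^{n-1}$. Then $\zeta$ is the orthogonal sum of $x'\wedge y'$, of $\mu:=x'\wedge y''+x''\wedge y'$ and of $\nu:=x''\wedge y''$. Put $a:=\omega(x',y')$ and $b:=\omega(x'',y'')$, so that $|x'\wedge y'|=|a|$, $|\nu|\geq|b|$ and $\omega(\zeta)=a+b$. After a rotation of the pair $x,y$, which does not change these quantities, we may assume $g(x',y')=0$. Then
$$
 |\mu|^2=|x'|^2|y''|^2+|x''|^2|y'|^2\geq2\,|a|\,|\nu|\geq2\,|ab| .
$$
The map $\Lambda_t$ multiplies the three components of $\zeta$ by $t$, $\sqrt t$ and $1$. Using $\Phi\leq1$ and $\beta\leq1$ in \eqref{exact} we obtain
\begin{align*}
 4\,R(x,y,y,x)
 &\geq\Big(1-\frac{\alpha^2}2-\frac{\beta^2}6\Big)a^2+\Big(\frac56-\frac\alpha2\Big)|\mu|^2+\frac13\,|\nu|^2
 +3(a+b)^2-\frac32(\alpha a+b)^2\\
 &\geq\Big(\frac83+\alpha-2\alpha^2\Big)a^2-2\Big(\frac{13}6-\alpha\Big)|ab|+\frac{11}6\,b^2 .
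\end{align*}
The last line is a quadratic form in $|a|,|b|$ with determinant
$$
 \frac{11}6\Big(\frac83+\alpha-2\alpha^2\Big)-\Big(\frac{13}6-\alpha\Big)^2 .
$$
This is a concave function of $\alpha$ with the values $\frac{61}{36}$ at $\alpha=1$ and $\frac{13}{108}$ at $\alpha=\frac43$. So the form is positive definite, and $R(x,y,y,x)>0$ unless $a=b=0$. If $a=b=0$, the first line is at least $\frac16|\mu|^2+\frac13|\nu|^2$, which is positive for $\zeta\neq0$.
\end{proof}

\subsection{Perturbations of the quartic form}

The form \eqref{hq} is degenerate, and so it is far from the standard product in the operator norm. On products of unit vectors, however, the two differ by at most $1/N$. This weaker distance is the one that controls the curvature. For a general $G$ we put
$$
 \eta(G):=\sup\big\{\;|h(xy,uv)-\ip{xy}{uv}|\;:\;x,y,u,v\in V\textrm{ unit vectors}\;\big\}.
$$
The constants in the next statement do not depend on the dimension.

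\begin{Proposition}[Curvature of Almost Isometric Projections]\label{stable}
If $\eta:=\eta(G)\leq\frac1{40}$, then $f_G$ is an embedding and its sectional curvature satisfies
$$
 \tfrac18-6\eta\;\leq\;K\;\leq\;\tfrac12+6\eta .
$$
\end{Proposition}

\begin{proof}
By \eqref{prod} we have $h(xy,xy)\geq(\frac12-\eta)|x|^2|y|^2$, which gives \eqref{pos}. Let $z$ be a unit vector, so that $|\Phi-1|\leq\eta$, and let $x,y,u,v\in z^\perp$ be unit vectors. Since $\ip{zx}{zy}=\frac12\ip xy$ and $\ip{zx}{z^2}=0$,
$$
 |\,2h_1(zx,zy)-\ip xy\,|\leq2\eta+\frac{2\eta^2}{1-\eta}\leq2.06\,\eta .
$$
Hence the Hermitian product $\gamma(x,y):=2h_1(zx,zy)/\Phi$ satisfies $|\gamma(x,y)-\ip xy|\leq3.2\,\eta$. Extending $\gamma$ to symmetric tensors as in \eqref{prod} we get
$$
 |\,\gamma(xy,uv)-\ip{xy}{uv}\,|\leq(1+3.2\,\eta)^2-1\leq6.7\,\eta .
$$
For $w\in V$ we have $\ip{xy}{zw}=0$, and so $|h(xy,zw)|\leq\eta|w|$. The $h$--orthogonal projection of $xy$ to $zV$ therefore has squared $h$--norm at most $\eta^2/(\frac12-\eta)$. Consequently
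$$
 |\,h_2(xy,uv)-\ip{xy}{uv}\,|\leq\eta+\frac{\eta^2}{\frac12-\eta}\leq1.06\,\eta,\qquad
 \Big|\,\frac{h_2(xy,uv)}\Phi-\ip{xy}{uv}\,\Big|\leq2.2\,\eta .
$$
Finally $\gamma(x,x)\geq0.92\,|x|^2$. For vectors of $\gamma$--length one we conclude that
$$
 \Big|\,\frac{h_2(xy,uv)}\Phi-\gamma(xy,uv)\,\Big|\leq\frac{8.9\,\eta}{0.92^2}\leq12\,\eta .
$$
By Lemma \ref{formula} the induced metric is $8\gamma$. So for unit vectors of the induced metric this inequality says $|\ip{(C-\frac12\id)\,xy}{uv}_M|\leq6\eta$. By \eqref{sec} and \eqref{gauss} every sectional curvature differs by at most $6\eta$ from the one belonging to $\cR=\frac12\,\id$, which lies in $[\frac18,\frac12]$.
\end{proof}

\subsection{Submanifolds of linear codimension}

We can now determine the order of the optimal pinching constant.

\begin{Theorem}[Positive Curvature in Linear Codimension]\label{main}
Let $n\geq2$ and $p\geq1600^2\,n$. There is a holomorphic embedding of $\CP^n$ into $\CP^{n+p}$ which is not totally geodesic and whose sectional curvature satisfies
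$$
 0\;\leq\;\frac18-200\,\sqrt{\frac np}\;<\;K\;<\;\frac12+200\,\sqrt{\frac np}\,.
$$
If in addition $p\leq n^2/16$, then
$$
 \frac1{200}\,\sqrt{\frac np}\;\leq\;\frac18-\delta(n,p)\;\leq\;200\,\sqrt{\frac np}\,.
$$
\end{Theorem}

The second statement follows from the first one and Theorem \ref{pinch}. For the first one put $k:=n+p+1$, and suppose that some $G:\Sym^2V\to\C^k$ satisfies $\eta(G)\leq25\sqrt{(n+1)/k}$. Since $n+1\leq\frac32n$, this implies
$$
 \eta(G)\;\leq\;31\,\sqrt{n/p}\;<\;\tfrac1{40}.
$$
Proposition \ref{stable} then gives the asserted bounds, because $6\cdot31<200$. So Theorem \ref{main} is a consequence of the following lemma.

\begin{Lemma}[Existence of Almost Isometric Projections]\label{random}
For every $k\geq49\,(n+1)$ there is a linear map $G:\Sym^2V\to\C^k$ with $\eta(G)\leq25\sqrt{(n+1)/k}$.
\end{Lemma}

\begin{proof}
Let the matrix of $G$ in unitary bases have independent complex Gaussian entries of mean zero and variance $1/k$, and put $E:=h-\ip\cdot\cdot$. For a fixed $\phi\neq0$ the quotient $|G\phi|^2/|\phi|^2$ is the mean of $k$ independent exponential random variables of mean $1$. For $0<t\leq1$ Chernoff's bound and the inequality $t-\log(1+t)\geq t^2/4$ show that
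$$
 \mathrm{Prob}\big(\,|E(\phi,\phi)|>t\,|\phi|^2\,\big)\;\leq\;2\,e^{-kt^2/4}.
$$
We take $t:=7\sqrt{(n+1)/k}$. By the usual volume argument the unit sphere of $V$ contains a $\frac18$--net $\mathcal N$ with at most $17^{2(n+1)}$ points. Since $4\log17<11.4$, we have
$$
 2\cdot17^{4(n+1)}\,e^{-49(n+1)/4}\;<\;1 .
$$
Hence there is a $G$ with $|E(xy,xy)|\leq t$ for all $x,y\in\mathcal N$.

A Hermitian form $A$ on $V$ satisfies $\|A\|\leq\max_{\mathcal N}|A(x,x)|+\frac28\|A\|$, and so $\|A\|\leq\frac43\max_{\mathcal N}|A(x,x)|$. Applying this first in $x$ and then in $y$ gives $|E(xy,xy)|\leq\frac{16}9t$ for all unit vectors $x,y$. For fixed $y$ the form $(x,u)\mapsto E(xy,uy)$ is Hermitian, so also $|E(xy,uy)|\leq\frac{16}9t$ for all unit vectors $x,y,u$. For fixed $x,u$ the sesquilinear form $(y,v)\mapsto E(xy,uv)$ thus has numerical radius at most $\frac{16}9t$. Its norm is at most twice that number. Therefore
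$$
 \eta(G)\;\leq\;\tfrac{32}9\,t\;\leq\;25\,\sqrt{(n+1)/k}\,.\qedhere
$$
\end{proof}

\end{document}
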